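\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcounter{clm}
\renewcommand{\theclm}{\Alph{clm}}
\newenvironment{numclaim}{\refstepcounter{clm}\par\medskip\noindent{\it Claim~\theclm.~}\rm}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclm.~}}{$\,\triangleleft$\par\medskip}
\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2}}
\newcounter{oq}
\newcommand{\que}{\refstepcounter{oq}\smallskip\par\noindent{\sc \theoq.}~}

\newcommand{\isi}[1]{\ensuremath{\mathrm{ISI}(#1)}}
\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Beating the Ne\v{s}et\v{r}il--Poljak Bound]{Beating the Ne\v{s}et\v{r}il--Poljak Bound \\ for Induced Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

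\begin{abstract}
Let $F$ be a fixed graph with $\ell$ vertices. Ne\v{s}et\v{r}il and Poljak showed in 1985 that an induced copy of $F$ in an $n$-vertex graph can be detected in time $n^{(\omega/3)\ell+O(1)}$, where $\omega\ge2$ is the exponent of matrix multiplication. The known improvements for infinite families of patterns lower this exponent by at most an additive constant. We prove that for every $\ell\ge5$ there is an $\ell$-vertex pattern that can be detected in time $O(n^{(3/5)\ell+6})$. For large $\ell$, this improves the Ne\v{s}et\v{r}il--Poljak exponent by a constant factor, even if $\omega=2$. The algorithm is deterministic and does not use matrix multiplication.

Our patterns are the complete split graphs $S_{a,b}$, in which a clique of size $a$ is joined to an independent set of size $b$. If $b\le\frac23a$, we detect $S_{a,b}$ in time $O(n^{a+5})$. Unless cliques can be detected combinatorially in polynomially less time than by exhaustive search, this exponent is optimal for combinatorial algorithms up to an additive constant. The speed-up is not explained by first-order definability: a sentence saying that a graph contains an induced $S_{a,b}$ needs all $a+b$ variables.
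\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix a \emph{pattern graph} $F$ with $\ell$ vertices. The problem \isi F, \textsc{Induced Subgraph Isomorphism} for $F$, asks whether an input graph $G$ with $n$ vertices has an induced subgraph isomorphic to $F$. Exhaustive search takes time $O(n^\ell)$. The algorithm of Ne\v{s}et\v{r}il and Poljak \cite{NP85} takes time
\begin{equation}\label{eq:NP}
n^{(\omega/3)\ell+O(1)},
\end{equation}
where $\omega$ is the exponent of matrix multiplication. It treats every pattern as if it were the complete graph $K_\ell$. We are interested in whether the structure of $F$ can be used to reduce the coefficient of $\ell$ in this exponent.

Verbitsky and Zhukovskii \cite{VZ19} approached this question through logic. If the existence of an induced copy of $F$ is expressible by a first-order sentence with $k$ variables, then \isi F is solvable in time $O(n^k)$. They denoted the least such $k$ by $W[F]$, proved that $W[F]\ge(\frac12-o(1))\ell$, and asked whether the bound $O(n^{W[F]})$ can be better than \eqref{eq:NP} for infinitely many $F$. We will see that \eqref{eq:NP} can indeed be beaten by a constant factor in the exponent, though for a reason of a different kind.

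The \emph{complete split graph} $S_{a,b}$ consists of a clique of size $a$, an independent set of size $b$, and all $ab$ edges between them. For example, $S_{2,2}$ is the diamond and $S_{1,3}$ is the claw. To see why such patterns may be easy, suppose that $G$ has no induced $S_{a,b}$, and consider an independent set $X$ and a clique $Y$ in $G$. No $a$ vertices of $Y$ have $b$ common neighbors in $X$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54}, there are only $O(n^{2-1/a})$ edges between $X$ and $Y$. A factor of $n^{-1/a}$ is a small gain, but the pattern has $ab$ edges between its two parts, and one can hope to collect the gain on a good share of them. Ramsey's theorem suggests where the sets $X$ and $Y$ should come from. The common neighborhood of an $a$-clique is either small or rich in cliques, and the common neighborhood of an independent $b$-set is either small or rich in independent sets.

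\subsection*{Known algorithms and lower bounds.}
Eisenbrand and Grandoni \cite{EG04} refined \eqref{eq:NP} using rectangular matrix multiplication. A recent preprint \cite{OpenAI26} gives $\omega\le9/4$, which makes the coefficient of $\ell$ in \eqref{eq:NP} at most $3/4$. Since $\omega\ge2$, no progress on matrix multiplication can bring this coefficient below~$2/3$.

Ne\v{s}et\v{r}il and Poljak already asked whether some patterns admit significantly faster algorithms; see the account in \cite{AK26}. Faster algorithms are known for many small patterns \cite{KKM00,VWWY15,BKS18,DVV19,AAF25}. For large patterns, the strongest results that we know of are due to Bl\"aser, Komarath, and Sreenivasaiah \cite{BKS18}. They found an infinite family of patterns with $\ell=3k$ vertices that can be detected by multiplying an $n^k\times n^{k-1}$ matrix by an $n^{k-1}\times n^k$ matrix. This saves at most 1 in the exponent, and nothing if $\omega=2$. As of October 2026, Agrawal and Komarath \cite{AK26} report only one family of patterns for which the Ne\v{s}et\v{r}il--Poljak bound has been improved at all. For \emph{combinatorial} algorithms, that is, those avoiding fast matrix multiplication, \cite{BKS18} gives randomized time $O(n^{\ell-1})$ for all patterns except $K_\ell$ and its complement, and $O(n^{\ell-2})$ for paths and cycles.

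On the side of hardness, Floderus et al.\ \cite{FKLL15} conjectured that every $\ell$-vertex pattern is at least as hard as a clique of size $\Omega(\ell)$. A pattern containing $K_k$ is at least as hard as $K_k$ \cite{DVV19}, and paths and cycles are at least as hard as cliques of size $\frac34\ell-O(1)$ \cite{DV22}. Under a strong form of the planted clique hypothesis, every pattern requires time $n^{\Omega(\ell)}$ \cite{MRS21}. Thus, a constant factor in the exponent is the most that one can expect to gain.

\subsection*{Our results.}
In Section \ref{s:alg} we give a deterministic combinatorial algorithm that solves
\[
\isi{S_{3r,2r}}\quad\text{in time}\quad O(n^{3r+3})=O(n^{(3/5)\ell+3}).
\]
The exponent is less than $\frac23\ell$ as soon as $\ell=5r\ge50$. This answers the question of Ne\v{s}et\v{r}il and Poljak in the affirmative, whatever the value of $\omega$ is. To our knowledge, no family of patterns was previously known to be detectable in time $n^{(\omega/3-\delta)\ell}$, or combinatorially in time $n^{(1-\delta)\ell}$, for a constant $\delta>0$. The algorithm is short, and most of the work lies in its analysis, which occupies Sections \ref{s:covers} and \ref{s:key}. The constants hidden in the $O$-notation depend on the pattern and are large.

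More generally, we solve \isi{S_{a,b}} in time $O(n^{a+5})$ whenever $b\le\frac23a$. In Section \ref{s:further} we note that this problem is at least as hard as \isi{K_{a+1}}. Under the standard hypothesis on combinatorial clique detection, the combinatorial exponent of these patterns is therefore determined up to an additive constant. In the same section we extend the speed-up to $2^{\Omega(\ell^2)}$ patterns with $\ell$ vertices. We also observe, using a construction from \cite{KMSZ19}, that $W[S_{a,b}]=a+b$. Thus, our patterns are as hard as possible for first-order logic, and the question of \cite{VZ19} about the parameter $W[F]$ itself is not settled here.

\subsection*{Comparison to earlier techniques.}
Our algorithm either finishes a complete search quickly or concludes that the input must contain the pattern. This general scheme is familiar. It underlies the use of Olariu's theorem \cite{Olariu88} for the paw, the diamond algorithm in \cite{KKM00}, and the recent algorithm of Abboud, Akmal, and Fischer \cite{AAF25} for the induced 4-cycle, which also looks for cliques in common neighborhoods. Splitting partial solutions into light and heavy ones, and bounding the cost by an entropy inequality, is an idea from the evaluation of conjunctive queries \cite{Marx13,ANS17}. There the inequalities hold for all inputs, whereas ours rely on the absence of the pattern. They concern a variant of K\"orner's graph entropy \cite{Korner73} in its conditional form \cite{OR01}. The main one, Lemma \ref{lem:kst}, is an entropy version of the K\H{o}v\'ari--S\'os--Tur\'an argument in the spirit of dependent random choice~\cite{FS11}.

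\section{Preliminaries}\label{s:prel}

Graphs are finite and simple. Algorithms run on a word RAM and receive the adjacency matrix of the input graph $G$, whose number of vertices is always $n$. We call $G$ \emph{$F$-free} if it has no induced copy of $F$. For a set or a tuple $X$ of vertices, $N(X)$ denotes the set of vertices adjacent to \emph{all} vertices of $X$; in particular, $N(\emptyset)=V(G)$. We write $[k]=\{1,\ldots,k\}$ and $[0]=\emptyset$.

An \emph{ordered $a$-clique} is a tuple $Q=(v_1,\ldots,v_a)$ of pairwise adjacent vertices. For $A\subseteq[a]$, its \emph{projection} $Q_A$ is the tuple $(v_i)_{i\in A}$, indexed by the set~$A$.

Let $a\ge1$ and $b\ge2$. We call a set $Z\subseteq V(G)$ \emph{clique-like} if it contains no independent set of size $b$. Single vertices form clique-like sets, and subsets of clique-like sets are clique-like. Let $R\ge a$ be the Ramsey number for $a$ and $b$, so that any $R$ vertices of any graph contain a clique of size $a$ or an independent set of size~$b$.

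\begin{lem}\label{lem:ramsey}
Let $G$ be $S_{a,b}$-free, and let $Z\subseteq V(G)$ be clique-like.
\begin{enumerate}
\item $N(Q)$ is clique-like for every clique $Q$ of size $a$.
\item $|Z\cap N(J)|<R$ for every independent set $J$ of size $b$.
\item If $|Z|\ge R$ and $1\le m\le a$, then $Z$ contains at least $\bigl(|Z|/(mR)\bigr)^m$ cliques of size~$m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 restates that $G$ is $S_{a,b}$-free. For the same reason, $N(J)$ has no clique of size $a$, and Part 2 follows by the choice of $R$. In Part 3, every $R$-element subset of $Z$ contains a clique of size $m$. By averaging, the number of such cliques in $Z$ is at least $\binom{|Z|}{m}/\binom Rm\ge(|Z|/m)^m/R^m$.
\end{proof}

We will also need the following consequence of Chebyshev's sum inequality. If $x_1\ge\cdots\ge x_k$ are reals and $0\le y_1\le\cdots\le y_k\le1$, then
\begin{equation}\label{eq:cheb}
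\sum_{j}x_jy_j\le\frac1k\sum_jx_j\sum_jy_j\le\max\Bigl(0,\sum_jx_j\Bigr).
\end{equation}

\subsection*{Entropy.}
All random variables take finitely many values. We write $h(X)$ for the Shannon entropy and $I(X;Y)$ for the mutual information, and we use their conditional versions. \emph{Both are taken to base $n$}, so a random vertex has entropy at most 1. Besides the chain rule and the fact that conditioning does not increase entropy, we use two standard bounds; see \cite{CT06}.
\begin{itemize}
\item If $X$ always lies in a set $\Omega(Y)$ determined by $Y$, then $h(X\mid Y)\le\Ex\log_n|\Omega(Y)|$. Equality holds if $X$ is uniform on $\Omega(Y)$ given $Y$.
\item (Gibbs' inequality) If $p$ is positive on the values of $X$ and its sum over them is at most 1, then $h(X)\le\Ex\log_n(1/p(X))$.
\end{itemize}
In Sections \ref{s:covers} and \ref{s:key}, $o(1)$ stands for a quantity of absolute value $O(\log\log n/\log n)$, with a constant that depends only on the pattern.

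\section{Detecting a complete split graph}\label{s:alg}

\begin{thm}\label{thm:main}
Let $a,b,r$ be integers with $1\le a\le3r$ and $2\le b\le2r$. Then \isi{S_{a,b}} is solvable in time $O(n^{3r+3})$ by a deterministic combinatorial algorithm.
\end{thm}

\begin{cor}\label{cor:main}\hfill
\begin{enumerate}
\item If $2\le b\le\frac23a$, then \isi{S_{a,b}} is solvable in time $O(n^{a+5})$.
\item For every $\ell\ge5$ there is a graph $F$ with $\ell$ vertices such that \isi F is solvable in time $O(n^{(3/5)\ell+6})$.
\end{enumerate}
\end{cor}

\begin{proof}
In Part 1, take $r=\lceil a/3\rceil$. In Part 2, take $r=\lceil\ell/5\rceil$ and $F=S_{\ell-2r,2r}$.
\end{proof}

It suffices to prove Theorem \ref{thm:main} for $a=3r$. Indeed, add $3r-a$ universal vertices to $G$. None of them lies in an independent set of size $b\ge2$. Therefore, the new graph contains an induced $S_{3r,b}$ exactly when $G$ contains an induced $S_{a,b}$. Until the end of Section \ref{s:key} we fix
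\[
a=3r,\qquad 2\le b\le2r,\qquad F=S_{a,b},\qquad \eps=\frac3{2r},\qquad B=n^{a+3/2}.
\]

For a tuple $t$ of vertices, let $L(t)$ be the list of all independent sets of size $b$ contained in $N(t)$. To \emph{test} an ordered $a$-clique $Q$ means to decide whether $L(Q)$ is empty. The graph $G$ contains an induced $F$ exactly when $L(Q)\ne\emptyset$ for some $Q$.

There are two natural ways to test $Q$. We can try all $b$-subsets of $N(Q)$. Alternatively, we can start from the list of all independent $b$-sets of $G$ and filter it through the vertices of $Q$ one at a time. In the second method, cliques with a common projection share the work. We give each untested clique an equal part of the time budget $B$, and we let the cliques with a common projection pool their parts.

Specifically, let $\cQ$ be a nonempty family of ordered $a$-cliques. For a projection $t$ indexed by $A\subseteq[a]$, let $\deg t$ be the number of $Q\in\cQ$ with $Q_A=t$. We call $t$ \emph{light} if
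\[
|L(t)|\le B\cdot\frac{\deg t}{|\cQ|}.
\]
A clique $Q\in\cQ$ is \emph{easy} (in $\cQ$) if at least one of the following conditions holds:
\begin{itemize}
\item[(E1)] $|N(Q)|^b\le B/|\cQ|$;
\item[(E2)] there is a chain $\emptyset=A_0\subset A_1\subset\cdots\subset A_a=[a]$ with $|A_i|=i$ such that $Q_{A_0},\ldots,Q_{A_{a-1}}$ are all light.
\end{itemize}

\begin{lem}\label{lem:round}
Given $G$ and $\cQ$, all easy cliques in $\cQ$ can be found and tested in time $O(nB)$.
\end{lem}

\begin{proof}
The sets $N(Q)$ and the degrees of all projections are computed in time $O(n^{a+1})$. The cliques satisfying (E1) are tested by exhaustive search in total time $O(B)$.

For (E2), we treat each of the $a!$ chains separately. Consider the rooted tree whose nodes at depth $i$ are the projections $Q_{A_i}$ of the cliques $Q\in\cQ$, where $Q_{A_i}$ is the parent of $Q_{A_{i+1}}$. The list at the root is computed in time $O(n^b)$. Whenever we have computed $L(t)$ for an inner node $t$, we check whether $t$ is light. If it is, we compute the lists of its at most $n$ children. The list of a child consists of those sets in $L(t)$ that lie in the neighborhood of the new vertex, so this takes time $O(n(|L(t)|+1))$.

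The leaves reached in this way are exactly the cliques satisfying (E2) for the given chain, and we obtain their lists. The degrees of the nodes at a fixed depth sum to $|\cQ|$. Hence, the lists of the light nodes at this depth have total length at most $B$, and the time bound follows.
\end{proof}

The following lemma is the core of the paper.

\begin{lem}\label{lem:key}
There is a number $n_0=n_0(r)$ with the following property. Let $G$ be an $F$-free graph with $n\ge n_0$ vertices, and let $\cQ$ be a nonempty family of ordered $a$-cliques in $G$ such that $|N(Q)|\ge n^\eps$ for all $Q\in\cQ$. Then at least half of the cliques in $\cQ$ are easy.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n<n_0$, we use exhaustive search. Otherwise we proceed as follows, accepting as soon as a test finds $L(Q)\ne\emptyset$.
\begin{enumerate}
\item List all ordered $a$-cliques $Q$ of $G$. Test those with $|N(Q)|<n^\eps$ by exhaustive search. Let $\cQ$ consist of the others.
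\item If $\cQ$ is empty, reject.
\item Find and test the easy cliques in $\cQ$. If they make up less than half of $\cQ$, accept. Otherwise, remove them from $\cQ$ and return to Step~2.
\end{enumerate}
The algorithm rejects only after all ordered $a$-cliques have been tested, and then $G$ is $F$-free. It accepts either after finding a copy of $F$ or after finding that less than half of $\cQ$ is easy. In the latter case, $G$ contains an induced $F$ by Lemma \ref{lem:key}.

Step 1 takes time $O(n^{a+1}+n^{a+\eps b})=O(n^{a+3})$. Step 3 is executed at most $a\log_2n+1$ times, and each execution takes time $O(n^{a+5/2})$ by Lemma~\ref{lem:round}.
\end{proof}

\begin{rem}
A copy of $F$ can be found within the same time bound by the usual self-reduction. Split $V(G)$ into $\ell+1$ almost equal parts, use the decision algorithm to find a part whose removal leaves a copy of $F$, and recurse. The running times decrease geometrically.
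\end{rem}

\section{Clique-like covers}\label{s:covers}

Throughout this section, $G$ is $F$-free. Let $x$ be a random vertex of $G$, and let $T$ be a random variable on the same probability space. A \emph{cover} of $x$ is a random clique-like set $Z$, jointly distributed with $(x,T)$, that always contains $x$. For example, $Z=\{x\}$ is a cover. We define
\[
c(x\mid T)=\max_Z h(x\mid T,Z)\qquad\text{and}\qquad e(x\mid T)=\min_Z I(x;Z\mid T),
\]
where $Z$ ranges over all covers of $x$. The extrema are attained by compactness. Informally, $e(x\mid T)$ is the information needed to place $x$ in a clique-like set, and $c(x\mid T)$ is the entropy that remains after that. Both numbers are nonnegative, and
\begin{equation}\label{eq:ce}
c(x\mid T)+e(x\mid T)=h(x\mid T).
\end{equation}
Since conditioning does not increase entropy, we also have
\begin{equation}\label{eq:mono}
c(x\mid T,T')\le c(x\mid T).
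\end{equation}
Only the joint distribution of $(x,T,Z)$ matters in these definitions. We can therefore always sample a cover from its conditional distribution given $(x,T)$, so that it is conditionally independent of any other variables under consideration.

Our first lemma will be used to bound the cost of filtering lists.

\begin{lem}\label{lem:filter}
Let $J$ be a random independent set of size $b$ such that always $x\in N(J)$. Then
\[
h(x\mid T,J)\le e(x\mid T)+o(1).
\]
\end{lem}

\begin{proof}
Take a cover $Z$ with $I(x;Z\mid T)=e(x\mid T)$ that is conditionally independent of $J$ given $(x,T)$. Then
\[
I(x;Z\mid T,J)\le I(x,J;Z\mid T)=I(x;Z\mid T)=e(x\mid T).
\]
Since $x\in Z\cap N(J)$, Part 2 of Lemma \ref{lem:ramsey} gives $h(x\mid T,J,Z)\le\log_nR$. The sum of the two left-hand sides is $h(x\mid T,J)$.
\end{proof}

Set $D=2^{1+a2^a}$. Let $T$ now be a random tuple of vertices. A cover $Z$ of a random vertex $y$ is \emph{wide over $T$} if always $Z\subseteq N(T)$ and $|Z|\ge n^\eps$, and if
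\begin{equation}\label{eq:wide}
h(y\mid T,Z)\ge\Ex\log_n|Z|-\log_nD.
\end{equation}
The last condition says that $y$ is almost uniform on $Z$. A cover that is wide over $T$ is also wide over the subtuple of $T$ formed by any fixed set of coordinates.

The next lemma shows that a vertex which is hard to cover reveals much about any neighbor that has a wide cover.

\begin{lem}\label{lem:kst}
Let $1\le m\le a$, and let $T$ be a random tuple of $a-m$ pairwise adjacent vertices. Let $x$ and $y$ be random vertices such that always $x\in N(T)$ and $y\in N(x)$. If $y$ has a cover that is wide over $T$, then
\[
e(x\mid T)\le\max(m,1/\eps)\cdot I(x;y\mid T)+o(1).
\]
\end{lem}

\begin{proof}
Denote $\mu=\max(m,1/\eps)$. Let $Z$ be a cover of $y$ that is wide over $T$ and conditionally independent of $x$ given $(y,T)$. Define
\[
\delta=\frac{|Z\cap N(x)|}{|Z|}.
\]
Since $y\in Z\cap N(x)$, we have $\delta>0$ and $h(y\mid T,Z,x)\le\Ex\log_n(\delta|Z|)$. Subtracting this from \eqref{eq:wide}, we obtain
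\begin{equation}\label{eq:delta}
\Ex\log_n(1/\delta)\le I(x;y\mid T,Z)+o(1).
\end{equation}

We now construct a cover $Z'$ of $x$. Let $\xi=1$ if $\delta|Z|\ge R$, and $\xi=0$ otherwise. If $\xi=1$, choose a uniformly random clique $C$ of size $m$ in $Z\cap N(x)$, and set $Z'=N(T\cup C)$. Since $Z\subseteq N(T)$, the set $T\cup C$ is a clique of size $a$. Thus $Z'$ is clique-like by Part 1 of Lemma \ref{lem:ramsey}, and it contains $x$. If $\xi=0$, set $C=Z'=\{x\}$.

Given $T$, $Z$, and $\xi$, the set $C$ has at most $|Z|^m$ possible values if $\xi=1$ and at most $n$ if $\xi=0$. Hence,
\[
h(C\mid T,Z,\xi)\le\Ex\bigl[\xi m\log_n|Z|+1-\xi\bigr].
\]
On the other hand, Part 3 of Lemma \ref{lem:ramsey}, applied to $Z\cap N(x)$, gives
\[
h(C\mid T,Z,\xi,x)\ge\Ex\bigl[\xi m\log_n(\delta|Z|)\bigr]-o(1).
\]
If $\xi=0$, then $\delta<R/|Z|\le Rn^{-\eps}$, that is, $1<\eps^{-1}\log_n(R/\delta)$. It follows that
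\[
I(x;C\mid T,Z,\xi)\le\Ex\bigl[\xi m\log_n(1/\delta)+1-\xi\bigr]+o(1)\le\mu\,\Ex\log_n(1/\delta)+o(1).
\]
The cover $Z'$ is determined by $(T,\xi,C)$, and $h(\xi)=o(1)$. Using \eqref{eq:delta} and $\mu\ge1$, we conclude that
\begin{align*}
e(x\mid T)\le I(x;Z,\xi,C\mid T)&\le I(x;Z\mid T)+h(\xi)+I(x;C\mid T,Z,\xi)\\
&\le\mu\bigl(I(x;Z\mid T)+I(x;y\mid T,Z)\bigr)+o(1)\\
&=\mu\,I(x;y,Z\mid T)+o(1).
\end{align*}
Finally, $I(x;y,Z\mid T)=I(x;y\mid T)$ by the conditional independence of $x$ and~$Z$.
\end{proof}

A large value of $c(y\mid T)$ is a statement about averages, and it does not by itself provide a wide cover. We can arrange that it does by passing to a subfamily. Denote $\eta=\log_n(a\log_2n+1)$, and note that $\eta=o(1)$.

\begin{lem}\label{lem:dich}
Every nonempty family $\cP_0$ of ordered $a$-cliques has a subfamily $\cP$ with $|\cP|\ge2|\cP_0|/D$ and the following property. Let $Q=(v_1,\ldots,v_a)$ be uniformly distributed on $\cP$. Then, for all $A\subset[a]$ and $j\in[a]\setminus A$, either $c(v_j\mid Q_A)\le\eps+\eta$ or $v_j$ has a cover that is wide over~$Q_A$.
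\end{lem}

\begin{proof}
Consider a pair $(A,j)$ and a projection $t$ indexed by $A$. For a vertex $z$, let $f_t(z)$ be the number of cliques in $\cP_0$ whose projection to $A$ is $t$ and whose $j$th vertex is $z$. The vertices with $f_t(z)>0$ lie in $N(t)$. We divide them into at most $a\log_2n+1=n^\eta$ \emph{levels} according to the value of $\lfloor\log_2f_t(z)\rfloor$. Within each level, choose an inclusion-maximal collection of pairwise disjoint clique-like sets, each of size at least $n^\eps$. We call these sets the \emph{blocks} of $t$. A clique in $\cP_0$ is \emph{$(A,j)$-covered} if its $j$th vertex lies in a block of its projection to~$A$.

There are at most $a2^a$ pairs $(A,j)$. By the pigeonhole principle, there is a subfamily $\cP$ with $|\cP|\ge2^{-a2^a}|\cP_0|=2|\cP_0|/D$ such that, for each pair, either all cliques in $\cP$ are $(A,j)$-covered or none is. Fix a pair $(A,j)$ and write $T=Q_A$.

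\Case1{no clique in $\cP$ is $(A,j)$-covered.}
Let $Z$ be any cover of $v_j$. The vertex $v_j$ belongs to $Z$ and to some level of $T$, but to no block of $T$. By the maximality of the collection of blocks, each level has fewer than $n^\eps$ vertices of $Z$ outside the blocks. Therefore, $h(v_j\mid T,Z)\le\eps+\eta$.

\Case2{all cliques in $\cP$ are $(A,j)$-covered.}
Let $Z$ be the block of $T$ containing $v_j$. We only have to check \eqref{eq:wide}. A pair $(t,z)$ occurs as the value of $(T,v_j)$ with probability at most $f_t(z)/|\cP|$, and so
\[
h(T,v_j)\ge\Ex\log_n\frac{|\cP|}{f_T(v_j)}.
\]
For a block $Y$ of $t$, let $g(t,Y)=\sum_{z\in Y}f_t(z)$. These numbers sum to at most $|\cP_0|$ over all pairs $(t,Y)$. By Gibbs' inequality,
\[
h(T,Z)\le\Ex\log_n\frac{|\cP_0|}{g(T,Z)}.
\]
Since a block lies within one level, $g(T,Z)\ge|Z|f_T(v_j)/2$. Since $Z$ is determined by $(T,v_j)$, we get
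\[
h(v_j\mid T,Z)=h(T,v_j)-h(T,Z)\ge\Ex\log_n|Z|-\log_n\frac{2|\cP_0|}{|\cP|}\ge\Ex\log_n|Z|-\log_nD.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{s:key}

Let $G$ and $\cQ$ be as in the lemma, and assume that more than half of the cliques in $\cQ$ are not easy. We will reach a contradiction for all sufficiently large $n$. Degrees and lightness always refer to~$\cQ$.

Classify the cliques $Q$ that are not easy by the set $\{A\subseteq[a]:Q_A\text{ is light}\}$. There are at most $2^{2^a}$ classes. Let $\cP_0$ be a largest class, and let $\cP$ be its subfamily given by Lemma \ref{lem:dich}. From now on, $Q=(v_1,\ldots,v_a)$ is uniformly distributed on $\cP$. Since $\cP$ makes up at least a constant fraction of $\cQ$,
\begin{equation}\label{eq:hQ}
h(Q)=\log_n|\cP|=\log_n|\cQ|-o(1).
\end{equation}

We order the coordinates greedily. If $A$ is the set of coordinates chosen so far, the next one is a coordinate $j\notin A$ that maximizes $c(v_j\mid Q_A)$. Renumber the coordinates so that this order is $1,\ldots,a$, and denote
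\[
c_j=c(v_j\mid Q_{[j-1]}),\qquad e_j=e(v_j\mid Q_{[j-1]}).
\]
By \eqref{eq:mono} and the greedy choice, $c_{j+1}\le c(v_{j+1}\mid Q_{[j-1]})\le c_j$. Together with \eqref{eq:ce} and the chain rule, this gives
\begin{equation}\label{eq:basic}
1\ge c_1\ge\cdots\ge c_a\ge0,\qquad 0\le e_j\le1-c_j,\qquad \sum_{j=1}^a(c_j+e_j)=h(Q).
\end{equation}
We also set
\[
m_j=a-j+1\qquad\text{and}\qquad\gamma_j=\frac{2r}{\max(m_j,1/\eps)}=\min\Bigl(3,\frac{2r}{m_j}\Bigr).
\]
The sequence $\gamma_j$ is nondecreasing. For $j\le2r$ we have $r<m_j\le3r$ and $\gamma_j=2r/m_j<2$. For $j>2r$ we have $2\le\gamma_j\le3$.

The proof compares the following two quantities:
\[
X=\sum_{j=1}^ae_j\qquad\text{and}\qquad Y=\sum_{j=1}^a\bigl(c_j+(1-\gamma_j)e_j\bigr).
\]
The failure of (E2) forces $X$ to be large, and the failure of (E1) does the same for $Y$. We then show that they cannot both be large.

\begin{numclaim}\label{cl:X}
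$X\ge r+\frac32-o(1)$.
\end{numclaim}

\begin{subproof}
No clique in $\cP$ satisfies (E2) for the chain $[0]\subset[1]\subset\cdots\subset[a]$, and all cliques in $\cP$ belong to one class. Hence, there is an $s<a$ such that $T=Q_{[s]}$ is never light. In particular, $L(T)$ is never empty. Choose $J$ uniformly at random from $L(T)$. Each value $t$ of $T$ has probability at most $\deg t/|\cP|$. By \eqref{eq:hQ},
\[
h(T,J)\ge\Ex\log_n\frac{|\cP|}{\deg T}+\Ex\log_n\frac{B\deg T}{|\cQ|}=3r+\frac32-o(1).
\]
Since $h(J)\le b\le2r$, it follows that $h(T\mid J)\ge r+\frac32-o(1)$. On the other hand, $v_1,\ldots,v_s\in N(J)$, and Lemma \ref{lem:filter} yields
\[
h(T\mid J)=\sum_{j=1}^sh(v_j\mid Q_{[j-1]},J)\le\sum_{j=1}^se_j+o(1)\le X+o(1).
\]
\end{subproof}

\begin{numclaim}\label{cl:loss}
Let $0\le k\le a$. If a random vertex $y$ has a cover that is wide over $Q_{[k]}$, then
\[
h(y\mid Q_{[k]})+\frac1{2r}\sum_{i=1}^k\gamma_ie_i\le1+o(1).
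\]
\end{numclaim}

\begin{subproof}
Let $i\le k$. The vertex $y$ is adjacent to $v_i$, and its cover is wide over $Q_{[i-1]}$. Apply Lemma \ref{lem:kst} with $T=Q_{[i-1]}$, $x=v_i$, and $m=m_i$. It gives $I(v_i;y\mid Q_{[i-1]})\ge\gamma_ie_i/(2r)-o(1)$. By the chain rule, the sum of the left-hand sides over $i\le k$ equals $h(y)-h(y\mid Q_{[k]})$, and $h(y)\le1$.
\end{subproof}

\begin{numclaim}\label{cl:Y}
$Y\ge r+\frac32-o(1)$.
\end{numclaim}

\begin{subproof}
Choose a vertex $u$ uniformly at random from $N(Q)$, and denote $q=h(u\mid Q)=\Ex\log_n|N(Q)|$. The set $N(Q)$ is clique-like and has at least $n^\eps$ vertices. Hence, it is a cover of $u$ that is wide over $Q$. By Claim \ref{cl:loss},
\[
2rq\le2r-\sum_{j=1}^a\gamma_je_j+o(1).
\]
No clique in $\cP$ satisfies (E1), so $\log_n|\cQ|+bq\ge3r+\frac32$. Using \eqref{eq:hQ}, \eqref{eq:basic}, and $b\le2r$, we obtain
\[
3r+\frac32\le\sum_{j=1}^a(c_j+e_j)+2rq+o(1)\le Y+2r+o(1).
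\]
\end{subproof}

\begin{numclaim}\label{cl:min}
$\min(X,Y)\le r+1+o(1)$.
\end{numclaim}

\begin{subproof}
\Case1{$c_{2r}\le\eps+\eta$.}
We estimate
\[
X+Y=\sum_{j=1}^{3r}\bigl(c_j+(2-\gamma_j)e_j\bigr).
\]
If $j>2r$, then $\gamma_j\ge2$, and the $j$th term is at most $c_j\le\eps+\eta$. These $r$ terms contribute at most $\frac32+o(1)$. If $j\le2r$, then $\gamma_j<2$, and the $j$th term is at most
\[
c_j+(2-\gamma_j)(1-c_j)=1+(1-\gamma_j)(1-c_j).
\]
The numbers $m_1,\ldots,m_{2r}$ have arithmetic mean $2r+\frac12$. The inequality between the arithmetic and harmonic means gives
\[
\sum_{j=1}^{2r}\gamma_j=2r\sum_{j=1}^{2r}\frac1{m_j}\ge\frac{(2r)^2}{2r+\frac12}>2r-\frac12.
\]
By \eqref{eq:cheb} with $x_j=1-\gamma_j$ and $y_j=1-c_j$, the first $2r$ terms contribute at most $2r+\frac12$. Thus, $X+Y\le2r+2+o(1)$.

\Case2{$c_{2r}>\eps+\eta$.}
Then $c_j>\eps+\eta$ for every $j\le2r$. By Lemma \ref{lem:dich}, each such $v_j$ has a cover that is wide over $Q_{[j-1]}$. Claim \ref{cl:loss}, applied to $y=v_j$ and $k=j-1$, shows that
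\begin{equation}\label{eq:inner}
e_j+\sum_{i<j}\frac{e_i}{m_i}\le1-c_j+o(1)\qquad\text{for }j\le2r.
\end{equation}
Add up these $2r$ inequalities. The coefficient of $e_i$ on the left is $1+(2r-i)/m_i=2-(r+1)/m_i$. Moreover, \eqref{eq:inner} for $j=2r$ implies that $\sum_{i\le2r}e_i/m_i\le1+o(1)$. Adding this inequality too, we obtain
\[
\sum_{j=1}^{2r}\Bigl(2-\frac r{m_j}\Bigr)e_j\le\sum_{j=1}^{2r}(1-c_j)+1+o(1).
\]
Since $m_j\le3r$, we have $3-2r/m_j\le\frac75(2-r/m_j)$. Therefore,
\begin{equation}\label{eq:head}
\sum_{j=1}^{2r}(3-\gamma_j)e_j\le\frac75\sum_{j=1}^{2r}(1-c_j)+\frac75+o(1).
\end{equation}
Define $w_j=\frac75$ for $j\le2r$ and $w_j=3-\gamma_j\in[0,1]$ for $j>2r$. For the latter indices, $(3-\gamma_j)e_j\le w_j(1-c_j)$ by \eqref{eq:basic}. Combining this with \eqref{eq:head}, we get
\[
2X+Y=\sum_{j=1}^{3r}\bigl(c_j+(3-\gamma_j)e_j\bigr)\le3r+\sum_{j=1}^{3r}(w_j-1)(1-c_j)+\frac75+o(1).
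\]
The sequence $w_j$ is nonincreasing. The function $\max(0,3-2r/z)$ is nondecreasing in $z>0$ and equals 1 at $z=r$. Hence,
\[
\sum_{j=1}^{3r}w_j\le\frac{14r}5+1+\int_{2r/3}^r\Bigl(3-\frac{2r}z\Bigr)dz=\frac{14r}5+1+r\Bigl(1-2\ln\frac32\Bigr)<3r+1,
\]
because $\ln\frac32>\frac25$. By \eqref{eq:cheb} with $x_j=w_j-1$ and $y_j=1-c_j$, it follows that $2X+Y\le3r+\frac{12}5+o(1)$. Thus, $\min(X,Y)\le r+\frac45+o(1)$.
\end{subproof}

All error terms are $O(\log\log n/\log n)$, with constants bounded in terms of $r$ alone. Claims \ref{cl:X}, \ref{cl:Y}, and \ref{cl:min} therefore contradict each other once $n$ exceeds a threshold $n_0(r)$. The proof of Lemma \ref{lem:key}, and with it the proof of Theorem \ref{thm:main}, is complete.

\section{Optimality, further patterns, and first-order width}\label{s:further}

\subsection{A matching lower bound}
The \emph{combinatorial clique hypothesis} states that, for all $k\ge3$ and $\delta>0$, no combinatorial algorithm solves \isi{K_k} in time $O(n^{k-\delta})$; see, e.g., \cite{DV22}. The lower bound in the following theorem is a special case of \cite{DVV19}, and we include its short proof.

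\begin{thm}\label{thm:tight}
Let $2\le b\le\frac23a$. The problem \isi{S_{a,b}} has a combinatorial algorithm running in time $O(n^{a+5})$, and in time $O(n^{a+3})$ if $a$ is divisible by 3. Under the combinatorial clique hypothesis, it has no combinatorial algorithm running in time $O(n^{a+1-\delta})$ for any $\delta>0$.
\end{thm}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:main}. For the lower bound, replace every vertex of a graph $G$ by an independent set of size $b$ and every edge by a complete bipartite graph. If $G$ contains $K_{a+1}$, then the new graph contains an induced $S_{a,b}$. Conversely, a copy of $S_{a,b}$ contains $K_{a+1}$, whose vertices come from pairwise adjacent vertices of~$G$.
\end{proof}

\subsection{Patterns with a complete split module}
A set $M\subseteq V(F)$ is a \emph{module} of $F$ if each vertex outside $M$ is adjacent either to all vertices of $M$ or to none of them.

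\begin{thm}\label{thm:module}
Let $F$ be a graph with $\ell$ vertices. Suppose that a module of $F$ induces $S_{a,b}$ or its complement, where $2\le b\le\frac23a$. Then \isi F is solvable in time $O(n^{\ell-b+5})$ by a deterministic combinatorial algorithm.
\end{thm}

\begin{proof}
Let $M$ be this module. Enumerate all embeddings of $F-M$ in $G$ as an induced subgraph. There are at most $n^{\ell-a-b}$ of them. For each embedding, let $U$ be the set of unused vertices of $G$ that have the same adjacency to the image as the vertices of $M$ have to $F-M$. The embedding extends to $F$ exactly when $G[U]$ contains an induced copy of $F[M]$. By Corollary \ref{cor:main}, applied to $G[U]$ or to its complement, this can be decided in time $O(n^{a+5})$.
\end{proof}

For example, let $r=\lfloor2\ell/11\rfloor\ge1$, and let $F$ be the disjoint union of $S_{3r,2r}$ and an arbitrary graph on the remaining $\ell-5r\ge\ell/11$ vertices. This gives $2^{\Omega(\ell^2)}$ pairwise non-isomorphic patterns detectable in time $O(n^{(7/11)\ell+7})$, and $7/11$ is still less than~$2/3$.

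\subsection{First-order width}
Kudryavtsev et al.\ \cite{KMSZ19} proved that expressing the existence of an induced copy of a complete multipartite graph with $\ell$ vertices requires quantifier depth $\ell$. Their construction also works for the number of variables. We recall it for our patterns.

\begin{prop}\label{prop:W}
$W[S_{a,b}]=a+b$ for all $a,b\ge1$.
\end{prop}

\begin{proof}
Let $\ell=a+b$. The upper bound is obvious. Let $G_p$ be the graph on $[p]\times[a+1]$ in which two vertices are adjacent if they differ in both coordinates. In $G_\ell$, the vertices $(i,i)$ for $i\le a$ and $(i,a+1)$ for $a<i\le\ell$ induce $S_{a,b}$. In $G_{\ell-1}$, a clique of size $a$ occupies $a$ rows and $a$ columns and so has only $b-1$ common neighbors. Thus, $G_{\ell-1}$ is $S_{a,b}$-free.

It remains to show that Duplicator wins the $(\ell-1)$-pebble game on $G_\ell$ and $G_{\ell-1}$; see \cite[Chapter 11]{Libkin04}. She keeps corresponding pebbles in the same column, and she makes sure that two pebbles share a row in one graph exactly when their counterparts do so in the other. When a pebble is moved, the other pebbles occupy at most $\ell-2$ rows. Hence, both graphs have a free row, and she can always maintain these conditions.
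\end{proof}

In particular, the time bound $O(n^{W[F]})$ gives nothing beyond exhaustive search for the patterns of Theorem~\ref{thm:main}.

\section{Conclusion}

\que
The known reductions from clique detection give only the lower bound $\max(a,b)$, up to an additive constant, on the combinatorial exponent of \isi{S_{a,b}}. We have matched it for $b\le\frac23a$. Is \isi{S_{a,b}} solvable in time $n^{\max(a,b)+O(1)}$ for all $a$ and $b$? For $a=b$ this would give the exponent $\ell/2+O(1)$.

\que
What is the infimum of the constants $c$ such that infinitely many patterns can be detected in time $O(n^{c\ell})$? We have shown that it is at most $3/5$, and it is positive under the hypothesis of \cite{MRS21}. Our proof uses Ramsey's theorem on both sides of the pattern. Is there a comparable gain for patterns with no large clique and no large independent set?

\que
Our algorithm lists all $a$-cliques of the input graph. Can it be combined with fast matrix multiplication? For example, is \isi{S_{a,b}} solvable in time $n^{(\omega/3)a+O(1)}$ when $b$ is a small constant fraction of~$a$?

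\que
Proposition \ref{prop:W} concerns the logic with adjacency and equality only. If arbitrary numerical predicates are allowed, the number of variables is related to the size of bounded-depth circuits; see \cite{VZ19}. Do $(1-\delta)\ell$ variables suffice for $S_{3r,2r}$ in this richer logic, for some constant $\delta>0$?

\end{document}
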